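\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qstn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ant}{\mathrm{ant}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[On morphisms from varieties to torsors]{On morphisms from varieties to torsors under commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dill showed that, in characteristic $0$, pointed morphisms between connected commutative algebraic groups retract functorially onto homomorphisms. We extend this retraction to the category of all pointed varieties. Up to $\A^1$-homotopy, we also remove the base points and the hypothesis on the characteristic, working with torsors under extensions of semiabelian varieties by vector groups. Over any infinite field, two such torsors that are isomorphic as varieties are isomorphic as torsors; in characteristic $0$, this answers a question of Dill. Over a perfect field, we classify the torsors under all smooth connected commutative groups up to stable isomorphism of varieties. We show that such a torsor is determined by its variety if and only if the characteristic is $0$ or the unipotent part of the group has dimension at most $1$.
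\end{abstract}

Throughout, $K$ is a field, and a variety is a separated, geometrically integral $K$-scheme of finite type. Algebraic groups are commutative group schemes of finite type over $K$, and $\Ext$ is taken in the abelian category that they form. We call an algebraic group $G$ a \emph{vector extension} if it has a subgroup $G_u \simeq \Ga^n$ such that $G/G_u$ is a semiabelian variety. In characteristic $0$, every connected algebraic group is a vector extension. We put $u(G) = \dim G_u$ and write $g(G)$ for the dimension of the largest quotient of $G$ that is an abelian variety.

We consider two forgetful functors. The first, $\mathcal{F}: \mathfrak{C} \to \mathfrak{V}_0$, goes from vector extensions and their homomorphisms to pointed varieties; we write $\Mor_0$ for sets of pointed morphisms. The second goes from the category $\mathfrak{T}$ of pairs $(G,X)$, where $X$ is a torsor under a vector extension $G$, to the category $\mathfrak{V}$ of varieties. Here a \emph{morphism of torsors} $(G,X) \to (H,Y)$ is a morphism $X \to Y$ that is equivariant for some homomorphism $G \to H$. This homomorphism is unique and is called the linear part. Homotopy is the equivalence relation on morphisms $X \to Y$ generated by $\phi(\cdot,0) \sim \phi(\cdot,1)$ for $\phi: X \times \A^1 \to Y$. Identifying homotopic morphisms, we obtain a functor $\mathcal{F}_h: h\mathfrak{T} \to h\mathfrak{V}$.

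In characteristic $0$, Theorem 1 of Dill \cite{Dill} gives a unique retraction of $\mathcal{F}$ on those pointed varieties that come from $\mathfrak{C}$; its construction is credited there to Kahn. Proposition 5 of \cite{Dill} shows that this retraction does not extend to torsors, and Question 6 asks whether torsors are nevertheless determined by their varieties. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be a field.
\begin{enumerate}
\item If $K$ has characteristic $0$, there is a functor $\mathcal{G}: \mathfrak{V}_0 \to \mathfrak{C}$, defined on all pointed varieties, such that $\mathcal{G} \circ \mathcal{F} \simeq \id_{\mathfrak{C}}$. It is additive on $\Mor_0(X,H)$ for all $X \in \mathfrak{V}_0$ and $H \in \mathfrak{C}$.
\item In every characteristic, $\mathcal{F}_h$ is fully faithful and has a left adjoint $\mathcal{G}_h: h\mathfrak{V} \to h\mathfrak{T}$. In particular, $\mathcal{G}_h \circ \mathcal{F}_h \simeq \id_{h\mathfrak{T}}$.
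\item Let $(G,X), (H,Y) \in \mathfrak{T}$. If $K$ is infinite, every isomorphism of varieties $X \to Y$ is homotopic to an isomorphism of torsors. The same holds over a finite field of characteristic $p$ if $u(G) \leq 2$ or $|K| \geq p^{g(G)}$.
\end{enumerate}
\end{thm}

Part (1) restricts to Dill's functor on groups, by the uniqueness of the latter. It is false in positive characteristic (Remark \ref{rmk:sharp}), where part (2) takes its place. Part (3) answers Dill's question (Corollary \ref{cor:main}). Over a perfect field, we then admit arbitrary smooth connected groups. We find exactly which of their torsors are determined by the underlying variety (Theorem \ref{thm:rigid}) and classify them all up to stable isomorphism (Theorem \ref{thm:stable}). The cases that we cannot settle are listed in Question \ref{qstn}.

Parts (1) and (2) are related to Serre's universal morphisms. Over an algebraically closed field, a pointed variety $X$ has a universal morphism to an algebraic group only if $\mathcal{O}(X) = K$, by Theorem 8 in \cite{Serre}. Albanese varieties with modulus avoid this obstruction by bounding poles on a compactification \cite{Russell}; we instead weaken the universal property. For $\mathcal{O}(X) = K$, Brion describes the universal group by the extensions of the Albanese variety that become trivial over $X$ (Section 2.4 in \cite{Brion09}), and our construction follows that description.

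The proof rests on one lifting problem. A morphism between torsors induces a morphism of torsors between their semiabelian quotients, and the antiaffine parts of the groups decide which morphisms arise in this way. As in \cite{Dill}, we glue the homomorphism of antiaffine parts to a homomorphism of unipotent parts. We do not insist on a canonical choice for the latter, so the gluing works over $K$ and in any characteristic. To lift isomorphisms to isomorphisms, we must compare two embeddings of a group scheme into $\Ga^n$. In characteristic $p$, this is a problem about generating tuples of a module over a twisted polynomial ring.

We call an algebraic group $G$ \emph{admissible} if it has a split unipotent subgroup $G_u$ with semiabelian quotient $G^\flat = G/G_u$. We again put $u(G) = \dim G_u$, and we write $X^\flat = X/G_u$ for a $G$-torsor $X$. The next proposition collects the known facts that we need.

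\begin{prop}\label{prop:known}
The following hold over any field $K$.
\begin{enumerate}
\item Every variety $X$ has an Albanese morphism $a: X \to P$ to a torsor under a semiabelian variety. Every morphism from $X$ to a torsor under a semiabelian variety is $f \circ a$ for a unique morphism of torsors $f$ \textup{(\cite{Serre}; Section 2 and the appendix of \cite{Wittenberg})}.
\item A pointed morphism from a smooth connected algebraic group to a semiabelian variety is a homomorphism \textup{(Lemma 5.4.8 and Remark 5.4.9(i) in \cite{Brion17})}. In particular, every morphism from an affine space to a semiabelian variety is constant.
\item A connected algebraic group $G$ has a smooth connected subgroup $G_{\ant}$ with $\mathcal{O}(G_{\ant}) = K$ and $G/G_{\ant}$ affine. Its formation commutes with field extensions. Every pointed morphism from $G_{\ant}$ to a connected algebraic group $H$ is a homomorphism into $H_{\ant}$ \textup{(Lemmas 1.1 and 1.5(i) in \cite{Brion09})}.
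\item The ring $R = \Hom(\Ga,\Ga)$ is $K$ in characteristic $0$. In characteristic $p$, it is the twisted polynomial ring $K[\Phi]$ with $\Phi c = c^p \Phi$. Every homomorphism from a subgroup scheme of $\Ga^n$ to $\Ga$ extends to $\Ga^n$ \textup{(linear algebra in characteristic $0$, and IV, \S 3, 6.7 in \cite{DG} otherwise)}.
\item We have $\Ext(T,\Ga) = 0$ for a torus $T$ \textup{(Theorem 16.13 in \cite{Milne})}, and $\dim_K \Ext(S,\Ga) \leq g(S)$ for a semiabelian variety $S$.
\item A split unipotent group is an affine space as a variety, and its torsors over affine schemes are trivial. If $K$ is perfect, smooth connected unipotent groups are split and all smooth connected algebraic groups are admissible \textup{(Chapters 8, 14, and 16 of \cite{Milne})}.
\end{enumerate}
\end{prop}

For the bound in (5), let $A$ be the abelian quotient of $S$. Then $\Ext(S,\Ga)$ is a quotient of $\Ext(A,\Ga)$, which embeds into $H^1(A,\mathcal{O}_A)$ by (3).

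We record two consequences of (2), writing $K_s$ for a separable closure of $K$. First, let $\phi: X \to Y$ be a morphism of varieties between torsors under admissible groups $G$ and $H$. For $x \in X(K_s)$, the map $g \mapsto \phi(x+g) - \phi(x)$ becomes a homomorphism after projection to $H^\flat$. This homomorphism kills $G_u$ and does not depend on $x$, so it is defined over $K$. Hence $\phi$ induces a morphism of torsors $\phi^\flat: X^\flat \to Y^\flat$.

Second, let $(H,Y) \in \mathfrak{T}$. Two morphisms $\phi_0, \phi_1$ from a variety to $Y$ are homotopic if and only if they agree after projection to $Y^\flat$. Necessity follows from (2). For sufficiency, use $\phi_0 + t(\phi_1 - \phi_0)$, which makes sense because $\phi_1 - \phi_0$ takes values in $H_u \simeq \Ga^m$.

\begin{prop}\label{prop:lift}
Let $X$ and $Y$ be torsors under admissible groups $G$ and $H$. Let $f: X^\flat \to Y^\flat$ be a morphism of torsors with linear part $\alpha$, and put $Z = G_{\ant} \cap G_u$.
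\begin{enumerate}
\item If $\alpha$ lifts to a homomorphism $\psi: G \to H$, then $f$ lifts to a $\psi$-equivariant morphism $X \to Y$.
\item The morphism $f$ lifts to a morphism of varieties $X \to Y$ if and only if there is a homomorphism $\beta: G_{\ant} \to H_{\ant}$ compatible with $\alpha$. Such a $\beta$ is unique, and every lift of $f$ is $\beta$-equivariant.
\item Suppose that $G$ and $H$ are vector extensions and that $\beta$ exists. Then $\beta|_Z$ extends to a homomorphism $\lambda: G_u \to H_u$, and every such $\lambda$ extends to a homomorphism $G \to H$ lifting $\alpha$. Thus $f$ lifts to a morphism of torsors, which is an isomorphism if $\alpha$ and $\lambda$ are.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The morphism $f$ identifies the $H^\flat$-torsors induced by the $H$-torsors $\psi_*X$ and $Y$. The isomorphisms of torsors $\psi_*X \to Y$ that lift this identification form an $H_u$-torsor over $K$, which has a rational point.

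(2) Two choices of $\beta$ differ by a homomorphism from $G_{\ant}$ to the affine group $H_u$. So $\beta$ is unique, over $K$ and over $K_s$. Let $\phi$ lift $f$ and let $x \in X(K_s)$. By Proposition \ref{prop:known}(3), the map $g \mapsto \phi(x+g) - \phi(x)$ on $G_{\ant}$ is such a $\beta$ over $K_s$. By uniqueness, it is independent of $x$ and Galois invariant. Hence it is defined over $K$, and $\phi$ is $\beta$-equivariant.

Conversely, suppose that $\beta$ exists. Put $W = G \times_{H^\flat} H$, an extension of $G$ by $H_u$, and embed $G_{\ant}$ into $W$ as the graph of $\beta$. The variety $X \times_{Y^\flat} Y$ is a $W$-torsor. Its quotient by $G_{\ant}$ is an $H_u$-torsor over the affine variety $X/G_{\ant}$, and so has a section. Pulling back, we get a section of $X \times_{Y^\flat} Y \to X$, that is, a lift of $f$.

(3) We have $\beta(Z) \subset H_u$, so $\lambda$ exists by Proposition \ref{prop:known}(4). The homomorphisms $\beta$ and $\lambda$ glue to a homomorphism $\psi'$ on $G' = G_{\ant} + G_u$. The group $G/G'$ is an affine quotient of $G^\flat$, hence a torus. Embed $G'$ into $W$ as the graph of $\psi'$. Then $W/G'$ is an extension of a torus by $H_u$, and it splits by Proposition \ref{prop:known}(5). So there is a homomorphism $W \to H_u$ that is the identity on $H_u$ and kills $G'$. Its kernel is the graph of a homomorphism $G \to H$ that extends $\psi'$ and lifts $\alpha$. The last assertion follows from (1) and the five lemma.
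\end{proof}

The second tool is a statement about generating tuples, in the spirit of Gasch\"utz's lemma for finite groups \cite{Gaschutz}.

\begin{prop}\label{prop:tuples}
Let $K$ have characteristic $p > 0$, and let $M$ be a left $R$-module of finite dimension $d$ over $K$. Suppose that $K$ is infinite or that $|K| \geq p^d$. For $n \geq 2$, the group $\GL_n(R)$ acts transitively on the $n$-tuples that generate $M$.
\end{prop}

\begin{proof}
We may assume that $d \geq 1$. Consider the two-sided ideals $J_k = \bigoplus_{j \geq k} K\Phi^j$, and put $J = J_d$ and $M_0 = JM$. The chain of submodules $J_kM$ is constant from $k = d$ on, so $J_1M_0 = JM_0 = M_0$.

We first show that $\GL_n(R) \to \GL_n(R/J)$ is surjective. The ring $R/J$ is local. Hence $\GL_n(R/J)$ is generated by elementary matrices, which lift, and by the matrices $\diag(v,1,\dots,1)$. Let $\Gamma$ be the group of units $v$ for which the latter matrix lifts. It contains $K^\times$. It also contains all commutators, because $\diag(v,v^{-1})$ is a product of elementary matrices and
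\[ \diag(vwv^{-1}w^{-1},1) = \diag(v,v^{-1}) \diag(w,w^{-1}) \diag((wv)^{-1},wv). \]
For $1 \leq j < d$, our hypothesis provides $c \in K^\times$ with $c^{p^j} \neq c$. For $b \in K$, the commutator of $c$ and $1 + b\Phi^j$ is congruent to $1 + (c^{1-p^j} - 1)b\Phi^j$ modulo $J_{j+1}$. By successive approximation, $\Gamma = (R/J)^\times$, which proves the surjectivity.

Let $e$ and $e'$ be generating $n$-tuples. Both span the vector space $M/J_1M$, so after applying an element of $\GL_n(K)$ we may assume that they agree there. Then $e' = (1+b)e$ for a matrix $b$ with entries in $J_1$, and $1+b$ is invertible modulo $J$. By the previous paragraph, we may assume that $e \equiv e'$ modulo $M_0$.

Next, $M_0$ has fewer than $p^d$ maximal submodules. Indeed, the linearization of $\Phi$ is surjective on $M_0$. It is therefore bijective on $M_0$ and on each submodule $M' \subset M_0$. So the $\Phi$-fixed vectors of $M' \otimes_K \bar{K}$ form an $\mathbb{F}_p$-structure $V(M')$ of that space (Section 14 of \cite{Mumford}). For distinct maximal submodules $M'$ and $M''$, we have $V(M') + V(M'') = V(M_0)$. Thus the annihilators of the spaces $V(M')$ in the dual of $V(M_0)$ are non-zero and meet pairwise in $0$, and the bound follows.

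Call $m \in M$ \emph{good} if $Jm = M_0$. The other elements form the union of the linear subspaces $B(M') = \{m : Jm \subset M'\}$, where $M'$ runs over the maximal submodules of $M_0$. An affine space over $K$ is not covered by fewer than $p^d$ proper affine subspaces. Hence an affine subspace of $M$ contains a good element unless it lies in a single $B(M')$. A coset of $M_0$ does not lie in $B(M')$, since $JM_0 = M_0$. Neither does $e_1 + Je_2 + \dots + Je_n$, since otherwise $M_0 = J^2M = \sum_k J^2e_k \subset M'$.

We finish with elementary operations $e_i \mapsto e_i + re_k$, where $r \in J$ and $k \neq i$. These preserve the classes modulo $M_0$. By what we have just seen, we can use them to make $e_1$ and $e'_1$ good, and there is a good element $m \in e_2 + M_0$. Since $e_1$ and $e_1'$ are good, we can replace both $e_2$ and $e'_2$ by $m$. Since $m$ is good, we can then replace each remaining $e_i$ by $e'_i$.
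\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with part (2). The functor $\mathcal{F}_h$ is faithful by definition. If $\phi$ is a morphism of varieties between objects of $\mathfrak{T}$, then $\phi^\flat$ lifts to a morphism of torsors by Proposition \ref{prop:lift}(2) and (3). This lift is homotopic to $\phi$, so $\mathcal{F}_h$ is full.

Let $X$ be a variety with Albanese morphism $a: X \to P$, where $P$ is a torsor under the semiabelian variety $S$. By a \emph{lifting} of $a$, we mean an extension $E$ of $S$ by some $\Ga^r$, an $E$-torsor $X'$ with $(X')^\flat = P$, and a morphism $\eta_0: X \to X'$ over $P$. Let $M(E) \subset \Ext(S,\Ga)$ be the $R$-submodule generated by the $r$ components of the class of $E$. The fibre product over $P$ of two liftings is a lifting, and its module is the sum of their modules. As $\Ext(S,\Ga)$ has finite dimension, we can fix a lifting $(E,X',\eta_0)$ whose module contains all the others.

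Now let $\phi: X \to Y$ be a morphism with $(H,Y) \in \mathfrak{T}$. Its projection to $Y^\flat$ is $f \circ a$ for a unique morphism of torsors $f$, with linear part $\alpha$ say. The triple
\[ \bigl(S \times_{H^\flat} H,\; P \times_{Y^\flat} Y,\; (a,\phi)\bigr) \]
is a lifting of $a$. By the choice of $E$, the extension $S \times_{H^\flat} H$ is a pushout of $E$, and so $\alpha$ lifts to a homomorphism $E \to H$. By Proposition \ref{prop:lift}(1), $f$ lifts to a morphism of torsors $\tilde{f}: X' \to Y$, and $\tilde{f} \circ \eta_0$ is homotopic to $\phi$. Any morphism of torsors with this last property induces $f$, so it is homotopic to $\tilde{f}$. Thus $\eta_0$ is a universal arrow, and $\mathcal{G}_h(X) = (E,X')$ defines a left adjoint. Its counit is an isomorphism because $\mathcal{F}_h$ is fully faithful.

\medskip

We turn to part (1), so that $K$ has characteristic $0$. For a pointed variety $X$, let $I(X) \subset \Mor_0(X,\Ga)$ be the subspace spanned by the functions with zero differential at the base point and the functions that factor through a pointed morphism to a torus. It has finite codimension. For $H \in \mathfrak{C}$, let $N(X,H)$ be the group of morphisms $X \to H_u \simeq \Ga^m$ whose coordinates lie in $I(X)$. These groups are stable under pointed morphisms in $X$ and under homomorphisms in $H$. We claim that there are $L \in \mathfrak{C}$ and a pointed morphism $\eta: X \to L$ such that
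\begin{equation}\label{eq:represent}
\Hom(L,H) \longrightarrow \Mor_0(X,H)/N(X,H), \qquad \psi \longmapsto \psi \circ \eta,
\end{equation}
is bijective for all $H \in \mathfrak{C}$.

Take $(E,X',\eta_0)$ as above and use the base point to identify $X'$ with $E$. After a linear change of coordinates on $\Ga^r$, the non-zero components of the class of $E$ are linearly independent, and we discard the others. This leaves $M(E)$ unchanged. The exact sequence
\[ 0 = \Hom(S,\Ga) \to \Hom(E,\Ga) \to K^r \to \Ext(S,\Ga) \]
now shows that $\Hom(E,\Ga) = 0$. Let $f_1,\dots,f_s$ represent a basis of $\Mor_0(X,\Ga)/I(X)$, and put $L = E \times \Ga^s$ and $\eta = (\eta_0,f_1,\dots,f_s)$.

Given $\phi \in \Mor_0(X,H)$, the proof of (2) yields a homomorphism $\psi_0: E \to H$ such that $\phi - \psi_0 \circ \eta_0$ takes values in $H_u$. Modulo $I(X)$, the coordinates of this difference are linear combinations of the $f_j$. So \eqref{eq:represent} is surjective. If $\psi \circ \eta \in N(X,H)$, then $\psi$ induces the zero homomorphism $S \to H^\flat$, by the uniqueness in the Albanese property. Hence $\psi$ takes values in $H_u$ and kills $E$. It also kills $\Ga^s$, because the $f_j$ are independent modulo $I(X)$. This proves the claim, and Yoneda's lemma makes $\mathcal{G}(X) = L$ a functor.

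It remains to show that \eqref{eq:represent} is also bijective for $X = L = G \in \mathfrak{C}$ and $\eta = \id_G$. By Proposition \ref{prop:lift}, each $\phi \in \Mor_0(G,H)$ is the sum of a homomorphism and a pointed morphism to $H_u$. A pointed function $f$ on $G$ factors through $G/G_{\ant} \simeq T \times V$, where $T$ is a torus and $V$ a vector group. Subtracting from $f(t,v)$ both $f(t,0)$ and the linear term of $f(0,v)$, we obtain a function with zero differential at the origin. So $f \in \Hom(G,\Ga) + I(G)$, which gives surjectivity. The differential at the origin of an element of $I(G)$ vanishes along $G_u$, since morphisms from $G_u$ to a torus are constant. A homomorphism $G \to \Ga$ that lies in $I(G)$ therefore kills $G_u$, and so it is zero. This gives injectivity.

We obtain isomorphisms $\mathcal{G}(G) \simeq G$ that are natural for homomorphisms. Under them, $\phi \mapsto \mathcal{G}(\phi)$ is the projection modulo $N(X,H)$ followed by the inverse of \eqref{eq:represent}. In particular, it is additive.

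\medskip

For part (3), let $\phi: X \to Y$ be an isomorphism of varieties. Then $\phi^\flat$ is an isomorphism of torsors, so $u(G) = u(H)$. We denote this number by $n$ and identify both $G_u$ and $H_u$ with $\Ga^n$. Applying Proposition \ref{prop:lift}(2) to $\phi$ and $\phi^{-1}$, we get an isomorphism $\beta: G_{\ant} \to H_{\ant}$. It maps $Z = G_{\ant} \cap G_u$ onto $H_{\ant} \cap H_u$. By Proposition \ref{prop:lift}(3), it suffices to extend the embedding $\beta|_Z: Z \to \Ga^n$ to an automorphism $\lambda$ of the group $\Ga^n$. There is nothing to do if $n = 0$. In characteristic $0$, $Z$ is a linear subspace and $\beta|_Z$ is linear, so $\lambda$ exists. Assume from now on that the characteristic is $p > 0$.

Suppose that $n \geq 2$, and that $K$ is infinite or $|K| \geq p^{g(G)}$. Put $M = \Hom(Z,\Ga)$. Since $\Hom(G_{\ant},\Ga) = 0$, the module $M$ embeds into $\Ext(G_{\ant}/Z,\Ga)$. Now $G_{\ant}/Z$ is a semiabelian subvariety of $G^\flat$, so $\dim_K M \leq g(G)$. By Proposition \ref{prop:known}(4), the coordinates of the inclusion $Z \subset \Ga^n$ generate $M$, and so do those of $\beta|_Z$. Proposition \ref{prop:tuples} provides $\lambda \in \GL_n(R)$. Note that so far we have used only $\phi^\flat$, $\beta$, and the equality $u(G) = u(H)$.

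For the remaining cases, choose $x \in X(K_s)$. The isomorphism $\phi$ maps the fibres of $X \to X^\flat$ onto those of $Y \to Y^\flat$. So $\theta(v) = \phi(x+v) - \phi(x)$ is an automorphism of the variety $\A^n$ over $K_s$, and
\begin{equation}\label{eq:equivariant}
\theta(v+z) = \theta(v) + \beta(z) \qquad \text{on } \Ga^n \times Z.
\end{equation}
If $n = 1$, then $\theta(v) = cv$ with $c \in K_s^\times$. Either $Z = 0$ and we take $\lambda = \id$, or $c$ is determined by $\beta|_Z$. In the second case $c \in K$, and we take $\lambda = c$.

Finally, let $n = 2$ and let $K$ be finite. By Lang's theorem, we can take $x \in X(K)$. We show by induction on $\deg \theta_1 + \deg \theta_2$ that any embedding $(\beta_1,\beta_2): Z \to \Ga^2$ satisfying \eqref{eq:equivariant} for some automorphism $\theta = (\theta_1,\theta_2)$ of $\A^2$ extends to a group automorphism. If both degrees are $1$, the linear part of $\theta$ is an extension. Otherwise we may assume that $\deg \theta_1 \geq \deg \theta_2$ and $\deg \theta_1 > 1$. In this situation, van der Kulk's theorem \cite{Kulk} says that the degree of $\theta_1$ can be lowered by subtracting a scalar multiple of a power of $\theta_2$. Repeating this, we find $h \in tK[t]$ such that $\theta_3 = \theta_1 - h(\theta_2)$ satisfies $\deg \theta_3 < \deg \theta_1$ and $\deg \theta_3 \leq \deg \theta_2$. We have
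\[ \theta_3(v+z) - \theta_3(v) = \beta_1(z) - h(\theta_2(v) + \beta_2(z)) + h(\theta_2(v)). \]
The left side has degree less than $\deg \theta_2$ in $v$. The right side is a polynomial in $\theta_2(v)$ with coefficients in $\mathcal{O}(Z)$, so this polynomial is constant. Thus $h(t+b) = h(t) + h(b)$ for $b$ in the subgroup scheme $\beta_2(Z) \subset \Ga$. By Proposition \ref{prop:known}(4), $h$ agrees on that subgroup with some $r \in R$. Now $(\theta_3,\theta_2)$ satisfies \eqref{eq:equivariant} for the embedding $(\beta_1 - r\beta_2,\beta_2)$. By induction, this embedding extends to a group automorphism, and hence so does $(\beta_1,\beta_2)$.
\end{proof}

Question 6 of \cite{Dill} now has a positive answer:

\begin{cor}\label{cor:main}
Let $K$ have characteristic $0$, and let $X$ and $Y$ be torsors under connected commutative algebraic groups $G$ and $H$. If $X$ and $Y$ are isomorphic as varieties, there are an isomorphism of algebraic groups $\psi: G \to H$ and a $\psi$-equivariant isomorphism $X \to Y$.
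\end{cor}

For trivial torsors, this is Corollary 3 in \cite{Dill}. Theorems 7 and 9 there, the first credited to Kahn and in part to a referee, cover vector groups, antiaffine groups, semiabelian varieties, and products of $\Ga$ with an antiaffine semiabelian variety. For non-commutative groups, where the variety does not determine the group, we refer to Popov \cite{Popov}.

\begin{proof}
The field $K$ is infinite and both groups are vector extensions, so Theorem \ref{thm:main}(3) applies.
\end{proof}

\begin{rmk}\label{rmk:sharp}
In characteristic $p$, no retraction as in Theorem \ref{thm:main}(1) exists, even on the groups $\Ga$ and $\Ga^2$. The morphism $(x,y) \mapsto xy$ vanishes on both axes, so a retraction must send it to $0$. But its composite with $x \mapsto (x,x^{p-1})$ is the non-zero homomorphism $\Phi$.

In characteristic $0$, the functor $\mathcal{G}$ is terminal among the retractions $\mathcal{G}': \mathfrak{V}_0 \to \mathfrak{C}$ that kill all pointed functions with zero differential at the base point. Indeed, such a $\mathcal{G}'$ fixes the addition and the two projections $H \times H \to H$, so it is additive, as in \cite{Dill}. It also kills the functions that factor through a torus, and hence all of $N(X,H)$. It follows that $\mathcal{G}'(\eta): \mathcal{G}'(X) \to \mathcal{G}(X)$ is natural in $X$. Naturality with respect to $\eta$ shows that this is the only natural transformation that is the identity on $\mathfrak{C}$.
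\end{rmk}

We now drop the condition on the unipotent part. The Witt vectors of length $2$ show that a group need not then be determined by its variety (Remark 4 in \cite{Dill}). The next theorem says exactly when this failure occurs.

\begin{thm}\label{thm:rigid}
Let $K$ be perfect, and let $X$ be a torsor under a smooth connected commutative algebraic group $G$.
\begin{enumerate}
\item Suppose that $K$ has characteristic $0$ or that $u(G) \leq 1$. If a torsor under a smooth connected commutative algebraic group is isomorphic to $X$ as a variety, it is isomorphic to $X$ as a torsor.
\item In all other cases, $X$ is a torsor under infinitely many smooth connected commutative algebraic groups that are pairwise non-isomorphic over $\bar{K}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Y$ be an $H$-torsor that is isomorphic to $X$ as a variety. Then $X^\flat \simeq Y^\flat$, so $u(H) = u(G)$. Hence both groups are vector extensions, and Theorem \ref{thm:main}(3) applies.

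(2) Let the characteristic be $p > 0$ and let $u(G) \geq 2$. We first describe a way of changing the group law. Choose a subgroup $B \simeq \Ga$ of $G_u$, put $G_1 = G/B$, and let $\xi \in \Ext(G_1,\Ga)$ be the class of $G$. If $p^k$ kills $G_u$, then $S = p^kG_1$ is a quotient of $G^\flat$ and maps onto $G^\flat$. So $S$ is semiabelian, and $Q = G_1/S$ is a non-zero quotient of $G_u$. Let $q: G \to Q$ be the projection. The $Q$-torsor induced by $X$ is trivial, so there is a $q$-equivariant morphism $q_X: X \to Q$.

Since $Q$ is affine, every class $\epsilon \in \Ext(Q,\Ga)$ is given by a normalized symmetric $2$-cocycle $c: Q \times Q \to B$ that is a morphism of varieties. Define
\[ g * g' = g + g' + c(q(g),q(g')), \qquad x * g = x + g + c(q_X(x),q(g)). \]
The first formula is a group law on the variety $G$. It makes $G$ the extension of $G_1$ by $B$ whose class is $\xi$ plus the pullback of $\epsilon$. The second formula is an action of this new group on $X$. It makes $X$ a torsor, because $x * g = y$ has the unique solution $g = y - x - c(q_X(x),q_X(y) - q_X(x))$.

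Suppose that $pG_u = 0$. Choose a surjective homomorphism $\pi: Q \to \Ga$, and let $c$ be the pullback under $\pi$ of the cocycle that defines the Witt vectors of length $2$. For the new law, multiplication by $p$ on $G_u$ is $g \mapsto \pi(q(g))^p \in B$, which is not zero. Replacing $G$ by the new group, we may therefore assume that $pG_u \neq 0$.

We now apply the construction with $B$ chosen inside $pG_u$. The sequence of $R$-modules
\[ \Ext(Q,\Ga) \to \Ext(G_1,\Ga) \to \Ext(S,\Ga) \]
is exact, and its last term has finite dimension over $K$. So $\rho\xi$ comes from $\Ext(Q,\Ga)$ for some non-zero $\rho \in R$. For $m \geq 1$, put $r_m = 1 + \Phi^m\rho$. Then $X$ is a torsor under the extension with class $r_m\xi$. This extension is $G/\Gamma_m$, where $\Gamma_m = \ker r_m \subset B$ is \'etale of order at least $p^m$.

We have $\Gamma_m \subset pG$ and $p\Gamma_m = 0$. Multiplication by $p$ on $G$ therefore induces a surjection from the $p$-torsion subgroup of $G/\Gamma_m$ onto $\Gamma_m$. So this subgroup has at least $p^m$ geometric connected components. As $m$ grows, we obtain infinitely many isomorphism classes over $\bar{K}$.
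\end{proof}

Although the variety may forget the group law, we can say precisely what it retains after multiplication by an affine space.

\begin{thm}\label{thm:stable}
Let $K$ be perfect, and let $X$ and $Y$ be torsors under smooth connected commutative algebraic groups $G$ and $H$. The following are equivalent:
\begin{enumerate}
\item $X \times \A^k \simeq Y \times \A^l$ as varieties for some $k, l \geq 0$,
\item $X \times \A^{u(H)} \simeq Y \times \A^{u(G)}$ as varieties, and
\item there is an isomorphism of torsors $X^\flat \to Y^\flat$ whose linear part is compatible with an isomorphism $G_{\ant} \to H_{\ant}$.
\end{enumerate}
Suppose in addition that $K$ is infinite, that $G$ is a vector extension, and that $\dim X = \dim Y$. If $K$ has characteristic $0$ or $u(G) \neq 1$, these conditions imply that $X \simeq Y$ as varieties.
\end{thm}

Over an infinite perfect field, Theorems \ref{thm:rigid}(1) and \ref{thm:stable} thus decide whether two torsors are isomorphic as varieties as soon as one of the two groups is a vector extension. The passage from (3) to (2) is Danielewski's fibre product trick \cite{Danielewski}.

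\begin{proof}
Clearly (2) implies (1). Replacing $(G,X)$ by $(G \times \Ga^k, X \times \A^k)$ changes neither $X^\flat$ nor $G_{\ant}$. So (1) implies (3), by Proposition \ref{prop:lift}(2) applied to an isomorphism and its inverse.

Assume (3), and identify $X^\flat = Y^\flat = P$ and $G_{\ant} = H_{\ant} = D$ accordingly. The variety $X \times_P Y$ is an $H_u$-torsor over $X$ and a $G_u$-torsor over $Y$. Both torsors have sections by Proposition \ref{prop:lift}(2), which gives (2).

Now make the additional assumptions, so that $u(G) = u(H) = n$. We first show that $Y$ is isomorphic over $P$ to a torsor under a vector extension. Choose subgroups $0 = U_0 \subset \dots \subset U_n = H_u$ with $U_j/U_{j-1} \simeq \Ga$, and put $Y_j = Y/U_j$ and $Z_j = D \cap U_j$. The group $Z_j$ acts trivially on $P$, so it is a subgroup of $G_u \simeq \Ga^n$. Hence the homomorphism $Z_j \to U_j/U_{j-1} \simeq \Ga$ extends to a homomorphism $\lambda_j: G_u \to \Ga$. Pushing out $G$ and $X$ along $\lambda_j$, we get an extension of $G^\flat$ by $\Ga$ and a torsor $X_j$ under it with $X_j^\flat = P$.

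Both $Y_{j-1}$ and $X_j \times_P Y_j$ are $D$-equivariant $\Ga$-torsors over $Y_j$, and $Z_j$ acts on both through $\lambda_j$. Their difference is therefore equivariant under $D/Z_j$, which acts freely on $Y_j$. So the difference descends to $Y_j/D$. This variety is affine, being a torsor under $H/(D+U_j)$, and so the difference is trivial. Thus $Y_{j-1} \simeq X_j \times_P Y_j$ over $Y_j$. By induction, $Y$ is isomorphic over $P$ to
\[ Y' = X_1 \times_P \dots \times_P X_n, \]
which is a torsor under a vector extension $H'$ with $u(H') = n$.

The identity of $P$ lifts to morphisms $X \to Y'$ and $Y' \to X$. By Proposition \ref{prop:lift}(2), it is compatible with an isomorphism $G_{\ant} \to H'_{\ant}$. When the characteristic is $0$ or $n \neq 1$, the proof of Theorem \ref{thm:main}(3) over an infinite field uses only these data. Hence $X \simeq Y' \simeq Y$.
\end{proof}

\begin{rmk}
In the last assertion of Theorem \ref{thm:stable}, one can neither allow $u(G) = 1$ in characteristic $p$ nor omit the hypothesis that $G$ is a vector extension. Let $K$ be algebraically closed of characteristic $p$, let $A$ be an ordinary abelian surface, and let $n \in \{1,2\}$. Put $Z = A[p^n](K) \simeq (\mathbb{Z}/p^n)^2$. For an embedding $\iota$ of $Z$ into the group $W_n$ of Witt vectors of length $n$, set
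\[ G_\iota = (A \times W_n)/\{(z,-\iota(z)) : z \in Z\}. \]
This group has antiaffine part $A$, unipotent part $W_n$, and semiabelian quotient $A/Z$. By Theorem \ref{thm:stable}, the varieties $G_\iota \times \A^n$ are all isomorphic. We claim that the varieties $G_\iota$ fall into infinitely many isomorphism classes.

As in \eqref{eq:equivariant}, an isomorphism $G_\iota \to G_{\iota'}$ yields automorphisms $\theta$ of $\A^n$ and $\beta$ of $Z$ with $\theta(v + \iota(z)) = \theta(v) + \iota'(\beta(z))$, where $+$ is Witt addition. The first coordinate of $\theta$ has the form $cv_1 + c'$. This is clear for $n = 1$. For $n = 2$, the automorphism group of $\A^2$ is the amalgamated product of its affine and triangular subgroups \cite{Kulk}, and so it acts on a tree \cite{Trees}. Suppose that an element of $p$-power order fixes two vertices of triangular type. Then it fixes two edges at a vertex of affine type, so it is conjugate to an affine map whose linear part has two eigenlines. That linear part is trivial, and the element has order at most $p$. Now $\theta$ conjugates one triangular automorphism of order $p^2$ to another. It must therefore fix the vertex stabilized by the triangular subgroup, that is, $\theta$ is triangular.

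It follows that the first coordinates of $\iota$ and $\iota' \circ \beta$ are proportional. The ratio of the values of the first coordinate of $\iota$ on a fixed basis of $Z$ can be any element of $K \setminus \mathbb{F}_p$, whereas $Z$ has only finitely many automorphisms. This proves the claim.
\end{rmk}

Two problems in positive characteristic remain, and we are not able to solve them in general. Both lead to conjugacy questions for finite group schemes acting on affine space, which we have handled above either by additive automorphisms or by the structure of the automorphism group of the plane.

\begin{qstn}\label{qstn}
Does Theorem \ref{thm:main}(3) hold over a finite field when $u(G) \geq 3$ and $|K| < p^{g(G)}$? Over a perfect field, when are two torsors that satisfy the conditions of Theorem \ref{thm:stable} isomorphic as varieties, if neither group is a vector extension?
\end{qstn}

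\end{document}
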